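\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[Weissler's inequality from a law of cosines]
{Weissler's two-point inequality from a law of cosines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{42B35, 47A30, 60E15}

\keywords{Complex hypercontractivity, two-point inequality, critical points,
Joukowski map}

\begin{document}

\begin{abstract}
Huang and Ivanisvili completed the proof of Weissler's conjecture by
establishing the complex two-point inequality for $2<p\le q<\infty$.
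We give a short self-contained proof of their theorem, which applies without
change to $1<p\le q<2$. One algebraic identity and a comparison of two nested
triangles show that all critical points of the ratio of the two norms in the
unit disc are nondegenerate local maxima. Hence there is only one of them,
the constant function.
\end{abstract}

\maketitle

\section{Statement and idea of the proof}

Sharp hypercontractivity with a real parameter is due to
Bonami~\cite{Bonami} on the Hamming cube and to Nelson~\cite{Nelson} in Gauss
space, and Gross~\cite{Gross} tied it to logarithmic Sobolev inequalities.
An imaginary parameter appeared in Beckner's proof of the sharp
Hausdorff--Young inequality~\cite{Beckner}. Weissler~\cite{Weissler} then
proposed a criterion for arbitrary complex parameters. Its Gaussian version
has long been known \cite{Epperson,Lieb,Janson}, but the version on the cube
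was completed only in 2026.

The operator in question, $T_z$, multiplies each Walsh function of degree $k$
on $\{-1,1\}^n$ by $z^k$. For $1\le p\le q<\infty$, Weissler's conjecture says
that $T_z$ is a contraction from $L^p$ to $L^q$ of the uniform probability
measure, for all $n$, exactly when $z$ belongs to
\begin{equation}\label{eq:Omega}
  \Om_{p,q}:=\bigl\{z\in\C:\ |p-2-(q-2)z^2|\le p-q|z|^2\bigr\}.
\end{equation}
Necessity is seen by testing on nearly constant functions. Tensorization
\cite{Weissler,IN} reduces sufficiency to the case $n=1$, which reads
\begin{equation}\label{eq:main}
  \left(\frac{|a+zb|^q+|a-zb|^q}{2}\right)^{1/q}
  \le
  \left(\frac{|a+b|^p+|a-b|^p}{2}\right)^{1/p}.
\end{equation}

Weissler proved \eqref{eq:main} outside the ranges $2<p\le q<3$ and
$3/2<p\le q<2$, and Ivanisvili--Nazarov~\cite{IN} proved it for $p=q$.
Huang--Ivanisvili~\cite{HI} obtained all $2<p\le q<\infty$, and the dual range,
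by combining an infinitesimal inequality with explicit paths of exponents and
multipliers. Wu used a flow to treat $p>q$ in~\cite{WuFlow}, and gave a
different proof for all exponents in~\cite{Wu}. The last paper is the closest
to the present one. It also studies critical points of the ratio of the two
sides, and it excludes the nontrivial ones from a suitable sector by showing
that two transcendental curves do not meet there. We prove the following
statement, which contains the main theorem of~\cite{HI} and its dual.

\begin{theorem}\label{thm:main}
Suppose that $2\le p\le q<\infty$ or $1<p\le q\le2$. Then \eqref{eq:main} holds
for all $z\in\Om_{p,q}$ and all $a,b\in\C$.
\end{theorem}

Only the proof is new. It determines the type of each critical point without
locating it. As a result it needs no path of exponents, no parametrization of
$\partial\Om_{p,q}$, and no entropy or hyperbolic-function estimates. It does
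not use any known case of \eqref{eq:main}, including the real one.

\subsection*{A guide to the argument}

\emph{The function to be maximized.}
Let $x$ be the coordinate on $\{-1,1\}$. After routine reductions, $z$ satisfies
the inequality in \eqref{eq:Omega} strictly, and we must show that
\begin{equation}\label{eq:F}
  F(w):=\log\|1+zwx\|_q-\log\|1+wx\|_p
\end{equation}
is at most $F(0)=0$ for $|w|<1$. The hypothesis on $z$ says precisely that the
Hessian of $F$ at the origin is negative definite.

\emph{Every critical point resembles the origin.}
At any critical point, a change of measure puts the Hessian in the form it has
at the origin, with $z$ replaced by a new multiplier $\zeta$. Squaring the
critical point equation gives a relation in the shape of the spherical law of
cosines:
\[
  J(z)=\cos\alpha\cos\beta+\sin\alpha\sin\beta\,J(\zeta),
  \qquad J(z):=\tfrac12\bigl(z+z^{-1}\bigr).
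\]
Here $\alpha,\beta\in(0,\pi)$. All nonintegral powers are absorbed in these two
angles, whose values we never need.

\emph{Why this is enough.}
The relation places $J(z)$ in the triangle with vertices $-1$, $1$, $J(\zeta)$.
Plane geometry then shows that $\zeta$ inherits the hypothesis from $z$, so every
critical point is a nondegenerate local maximum. Near the unit circle the
gradient of $F$ points inward. Two maxima would therefore have a mountain pass
between them, and so the origin is the only one.

\section{The proof, step by step}

Throughout, $p$ and $q$ are as in Theorem~\ref{thm:main}. Thus $p>1$,
$q-p\ge0$, and $(p-2)(q-2)\ge0$.

\subsection{Step 1: admissible multipliers and nested triangles}

For $s>1$ consider the positive definite quadratic form
\[
  Q_s(\lambda):=|\lambda|^2+(s-2)(\Rea\lambda)^2,\qquad\lambda\in\C.
\]
Since
\[
  2Q_p(\lambda)-2Q_q(z\lambda)
  =(p-q|z|^2)|\lambda|^2+\Rea\bigl[(p-2-(q-2)z^2)\lambda^2\bigr],
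\]
we have the familiar fact \cite{Weissler,IN} that $z\in\Om_{p,q}$ if and only if
$Q_q(z\lambda)\le Q_p(\lambda)$ for all $\lambda$. Call $z$ \emph{strictly
admissible} if $Q_q(z\lambda)<Q_p(\lambda)$ for all $\lambda\ne0$, or
equivalently if the inequality in \eqref{eq:Omega} is strict. This forces
$|z|^2<p/q\le1$.

\begin{lemma}[Scalar form of admissibility]\label{lem:Gamma}
A point $z$ with $|z|<1$ is strictly admissible if and only if
\[
  \Gamma(z):=(q-p)\frac{|z|^2}{1-|z|^2}
  +(p-2)(q-2)\left(\frac{\Ima z}{1-|z|^2}\right)^2<p-1.
\]
\end{lemma}

\begin{proof}
From
\[
  |p-2-(q-2)z^2|^2=\bigl(p-2-(q-2)|z|^2\bigr)^2+4(p-2)(q-2)(\Ima z)^2
\]
we get, by factoring a difference of squares,
\[
  (p-q|z|^2)^2-|p-2-(q-2)z^2|^2=4(1-|z|^2)^2\bigl(p-1-\Gamma(z)\bigr).
\]
It remains to note that $p-q|z|^2\ge(1-|z|^2)(p-\Gamma(z))$, which is positive
when $\Gamma(z)<p-1$.
\end{proof}

The next lemma is Proposition~I.21 of Euclid~\cite{Euclid}, read through the map
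$J$: of two nested triangles on the same base, the inner one has the smaller
perimeter and the larger apex angle.

\begin{lemma}[Nested triangles]\label{lem:triangle}
Let $0<|z|<1$ and $0<|\zeta|<1$. If $J(z)$ lies in the convex hull of $-1$, $1$,
and $J(\zeta)$, then $\Gamma(\zeta)\le\Gamma(z)$.
\end{lemma}

\begin{proof}
Both coefficients in $\Gamma$ are nonnegative, so it suffices to show that
\begin{equation}\label{eq:two}
  |\zeta|\le|z|
  \qquad\text{and}\qquad
  \frac{|\Ima\zeta|}{1-|\zeta|^2}\le\frac{|\Ima z|}{1-|z|^2}.
\end{equation}
The identities $J(z)\pm1=(1\pm z)^2/(2z)$ give
\begin{align}
  |J(z)+1|+|J(z)-1|&=|z|+|z|^{-1}>2,\label{eq:sides}\\
  \left|\arg\frac{J(z)+1}{J(z)-1}\right|
  &=2\left|\arg\frac{1+z}{1-z}\right|
  =2\arctan\frac{2|\Ima z|}{1-|z|^2},\label{eq:angle}
\end{align}
and likewise for $\zeta$. The function $u\mapsto|u+1|+|u-1|$ is convex and equals
$2$ at $u=\pm1$, so its maximum on the convex hull is attained at $J(\zeta)$.
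By \eqref{eq:sides}, $|z|+|z|^{-1}\le|\zeta|+|\zeta|^{-1}$, that is,
$|\zeta|\le|z|$.

The second inequality in \eqref{eq:two} is trivial for real $\zeta$. Otherwise
$J(\zeta)$ is not real, and $J(z)\notin[-1,1]$ by \eqref{eq:sides}. So $J(z)$
and $J(\zeta)$ are the apexes of two nondegenerate triangles with base $[-1,1]$,
the first contained in the second. The base angles of the first are no larger
than those of the second, so its apex angle is no smaller. The apex angles are
given by \eqref{eq:angle}, and the inequality follows.
\end{proof}

\subsection{Step 2: the gradient}

In Steps 2 and 3 we fix $z$ with $0<|z|<1$. The function $F$ in \eqref{eq:F} is
smooth for $|w|<1$, because $1\pm w$ and $1\pm zw$ do not vanish there. Given
such a $w$, define probability measures $\mu,\nu$ and functions $X,Y$ on
$\{-1,1\}$ by
\begin{align*}
  \mu(x)&:=\frac{|1+wx|^p}{|1+w|^p+|1-w|^p},
  &X(x)&:=\frac{x}{1+wx},\\
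  \nu(x)&:=\frac{|1+zwx|^q}{|1+zw|^q+|1-zw|^q},
  &Y(x)&:=\frac{zx}{1+zwx}.
\end{align*}
Replacing $w$ by $w+\eps$ multiplies $1+wx$ by $1+\eps X$ and $1+zwx$ by
$1+\eps Y$. Hence
\begin{equation}\label{eq:tilt}
  F(w+\eps)-F(w)
  =\log\|1+\eps Y\|_{L^q(\nu)}-\log\|1+\eps X\|_{L^p(\mu)}.
\end{equation}
To first order in $\eps\in\C$, the right side is
$\Rea[\eps(\E_\nu Y-\E_\mu X)]$. Thus $w$ is a critical point exactly when
\begin{equation}\label{eq:critical}
  \E_\mu X=\E_\nu Y.
\end{equation}

\begin{lemma}[Radial derivative]\label{lem:radial}
With $r=|w|<1$,
\begin{equation}\label{eq:radial}
  2r\,\partial_rF(w)=(1-r^2)\,\E_\mu|X|^2-(|z|^{-2}-r^2)\,\E_\nu|Y|^2.
\end{equation}
Moreover, $\partial_rF<0$ on the circle $|w|=r$ for all $r<1$ close enough
to $1$.
\end{lemma}

\begin{proof}
Squaring the relations $|1-wX|=|X|$ and $|1-wY|=|Y|/|z|$ gives
\[
  1-2\Rea(wX)=(1-r^2)|X|^2,\qquad 1-2\Rea(wY)=(|z|^{-2}-r^2)|Y|^2.
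\]
Since $r\,\partial_rF=\Rea[w(\E_\nu Y-\E_\mu X)]$, this proves \eqref{eq:radial}.
Next, the bounds $1-r\le|1\pm w|\le2$ and $|1+w|^p+|1-w|^p\ge2$ give
\[
  \E_\mu|X|^2\le\max\{2^{p-2},(1-r)^{p-2}\}.
\]
As $p>1$, the first term on the right of \eqref{eq:radial} tends to $0$
uniformly as $r\to1$. The term subtracted from it is at least $(1-|z|^2)/4$,
because $|Y|\ge|z|/2$.
\end{proof}

\subsection{Step 3: the law of cosines at a critical point}

\begin{proposition}[The multiplier of a critical point]\label{prop:critical}
Let $w$ be a critical point of $F$ with $|w|<1$. There are nonzero $c,\zeta\in\C$
with the following properties.
\begin{enumerate}
\item[(i)] $F(w+\eps)-F(w)
  =\frac12\bigl(Q_q(\zeta c\eps)-Q_p(c\eps)\bigr)+O(|\eps|^3)$ as $\eps\to0$.
\item[(ii)] $|\zeta|<1$.
\item[(iii)] $J(z)$ lies in the convex hull of $-1$, $1$, and $J(\zeta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
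The measures $\mu$ and $\nu$ charge both points, so $\E_\mu x=\cos\alpha$ and
$\E_\nu x=\cos\beta$ for some $\alpha,\beta\in(0,\pi)$. The real functions
\[
  \chi:=\frac{x-\cos\alpha}{\sin\alpha},\qquad
  \psi:=\frac{x-\cos\beta}{\sin\beta}
\]
have mean $0$ and variance $1$ under $\mu$ and $\nu$, respectively. Since
$x^2=1$, we have $X=A(x-w)$ and $Y=B(x-zw)$, where
\[
  A:=\frac1{1-w^2},\qquad B:=\frac z{1-z^2w^2}.
\]
Put $c:=A\sin\alpha$, $d:=B\sin\beta$, and $\zeta:=d/c$. These numbers are
nonzero. If $m$ denotes the common value in \eqref{eq:critical}, then
\begin{equation}\label{eq:XY}
  X=m+c\chi,\qquad Y=m+d\psi.
\end{equation}

(i) Insert \eqref{eq:XY} in \eqref{eq:tilt} and cancel the factor $|1+\eps m|$
from the two norms. With $\lambda:=c\eps/(1+\eps m)=c\eps+O(|\eps|^2)$, we obtain
\[
  F(w+\eps)-F(w)
  =\log\|1+\zeta\lambda\psi\|_{L^q(\nu)}-\log\|1+\lambda\chi\|_{L^p(\mu)}.
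\]
For fixed real $t$, Taylor's formula gives
\[
  |1+\lambda t|^s=1+st\Rea\lambda+\tfrac s2t^2Q_s(\lambda)+O(|\lambda|^3).
\]
The two logarithms are therefore $\frac12Q_q(\zeta\lambda)$ and
$\frac12Q_p(\lambda)$, up to $O(|\lambda|^3)$.

(ii) The left side of \eqref{eq:radial} vanishes at $w$, and
$|z|^{-2}-r^2>1-r^2>0$. Hence $\E_\nu|Y|^2<\E_\mu|X|^2$. By \eqref{eq:XY}, this
says that $|m|^2+|d|^2<|m|^2+|c|^2$.

(iii) Equation \eqref{eq:critical} and the relation
$(1-w^2)A=(1-z^2w^2)B/z$ can be written, respectively, as
\[
  A\cos\alpha-B\cos\beta=w(A-zB),\qquad w^2(A-zB)=A-B/z.
\]
Square the first and use the second to eliminate $w$:
\[
  (A\cos\alpha-B\cos\beta)^2=(A-zB)(A-B/z)=A^2+B^2-2AB\,J(z).
\]
Thus $2AB\,J(z)=2AB\cos\alpha\cos\beta+c^2+d^2$. Since $c^2+d^2=2cd\,J(\zeta)$,
division by $2AB$ yields
\begin{equation}\label{eq:cosine}
  J(z)=\cos\alpha\cos\beta+\sin\alpha\sin\beta\,J(\zeta).
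\end{equation}
The right side is the combination of $-1$, $1$, and $J(\zeta)$ with the
respective weights
\[
  \frac{1-\cos(\alpha-\beta)}2,\qquad
  \frac{1+\cos(\alpha+\beta)}2,\qquad
  \sin\alpha\sin\beta,
\]
which are nonnegative and add up to $1$.
\end{proof}

\subsection{Step 4: from local maxima to the inequality}

The last ingredient is a standard fact from elementary Morse theory.

\begin{lemma}[A single peak]\label{lem:peak}
Let $G$ be a smooth real function on a neighborhood of a closed disc $K$.
Suppose that its outward normal derivative on $\partial K$ is negative, and that
its Hessian is negative definite at every critical point in $K$. Then $G$ has
exactly one critical point in $K$, and attains its maximum over $K$ there.
\end{lemma}

\begin{proof}
The field $\nabla G$ points strictly inward on $\partial K$, so a solution of
$\dot w=\nabla G(w)$ that starts in $K$ stays in $K$ for all $t\ge0$. Along it,
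$G$ is bounded and has derivative $|\nabla G|^2$. The solution therefore
accumulates at a critical point. Each critical point $w_*$ is the center of an
open disc on which
\[
  \langle\nabla G(w),w-w_*\rangle\le-\kappa|w-w_*|^2
\]
for some $\kappa>0$, and a solution converges to $w_*$ if and only if it enters
this disc. Hence every solution converges to a critical point. By continuous
dependence on initial data, the set of starting points attracted to a given
$w_*$ is open in $K$. These sets are nonempty and disjoint, and they cover the
connected set $K$, so there is just one. Since $G$ is nondecreasing along
solutions, $G\le G(w_*)$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $z\ne0$ be strictly admissible. Let $w$ be a critical point of $F$ in
the open unit disc, and take $\zeta$ from Proposition~\ref{prop:critical}. Parts
(ii) and (iii), with Lemmas~\ref{lem:triangle} and~\ref{lem:Gamma}, give
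\[
  \Gamma(\zeta)\le\Gamma(z)<p-1.
\]
So $\zeta$ is strictly admissible, and by part (i) the Hessian of $F$ at $w$ is
negative definite. In view of Lemma~\ref{lem:radial}, Lemma~\ref{lem:peak}
applies to $F$ on $\{|w|\le r\}$ for all $r<1$ close to $1$. The origin is a
critical point because $F$ is even. Consequently $F(w)\le F(0)=0$ for $|w|<1$.
By homogeneity and continuity, \eqref{eq:main} holds whenever $|b|\le|a|$.

If $|b|>|a|$, then $|\overline b\pm\overline a|=|a\pm b|$ and
\[
  |\overline b\pm z\overline a|^2-|a\pm zb|^2=(1-|z|^2)(|b|^2-|a|^2)>0.
\]
Hence \eqref{eq:main} for the pair $(a,b)$ follows from \eqref{eq:main} for the
pair $(\overline b,\overline a)$, which has just been proved.

Finally, let $z\in\Om_{p,q}$ be arbitrary. For $z=0$, \eqref{eq:main} is Jensen's
inequality. For $z\ne0$ and $0<t<1$, the multiplier $tz$ is strictly admissible,
since $Q_q(tz\lambda)\le t^2Q_p(\lambda)<Q_p(\lambda)$ for $\lambda\ne0$. Apply
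\eqref{eq:main} to $tz$ and let $t\to1$.
\end{proof}

\section*{Acknowledgments}

The reduction to $|b|\le|a|$ is a form of the inversion argument of
Ivanisvili--Nazarov~\cite{IN}. For $p=q$, Lemma~\ref{lem:Gamma} is their
description of $\Om_{p,p}$ as a lens, and in general it is a rearrangement of the
determinant condition in \cite{HI,Wu}. Formula \eqref{eq:cosine} was suggested by
the theory of $2\times2$ contingency tables. For real $z$ and $w$, the table with
marginals $\mu,\nu$ and odds ratio $(1+z)^2/(1-z)^2$ has correlation coefficient
$\zeta$, while $z$ is its coefficient of colligation in the sense of
Yule~\cite{Yule}.

\begin{thebibliography}{99}

\bibitem{Beckner}
W.~Beckner, \emph{Inequalities in Fourier analysis},
Ann. of Math. (2) \textbf{102} (1975), 159--182.

\bibitem{Bonami}
A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$},
Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), 335--402.

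\bibitem{Epperson}
J.~B. Epperson, \emph{The hypercontractive approach to exactly bounding an
operator with complex Gaussian kernel}, J. Funct. Anal. \textbf{87} (1989), 1--30.

\bibitem{Euclid}
Euclid, \emph{Elements}, Book~I, Proposition~21.

\bibitem{Gross}
L.~Gross, \emph{Logarithmic Sobolev inequalities},
Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{HI}
Y.~C. Huang and P.~Ivanisvili, \emph{The missing two-point inequality in
Weissler's conjecture}, preprint (2026), arXiv:2607.19769.

\bibitem{IN}
P.~Ivanisvili and F.~Nazarov, \emph{On Weissler's conjecture on the Hamming
cube~I}, Int. Math. Res. Not. IMRN (2022); arXiv:1907.11359.

\bibitem{Janson}
S.~Janson, \emph{On complex hypercontractivity},
J. Funct. Anal. \textbf{151} (1997), 270--280.

\bibitem{Lieb}
E.~H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers},
Invent. Math. \textbf{102} (1990), 179--208.

\bibitem{Nelson}
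E.~Nelson, \emph{The free Markoff field},
J. Funct. Anal. \textbf{12} (1973), 211--227.

\bibitem{Weissler}
F.~B. Weissler, \emph{Two-point inequalities, the Hermite semigroup, and the
Gauss--Weierstrass semigroup}, J. Funct. Anal. \textbf{32} (1979), 102--121.

\bibitem{WuFlow}
D.~Wu, \emph{The two-point inequality for $p>q$},
preprint (2026), arXiv:2611.00835.

\bibitem{Wu}
D.~Wu, \emph{$(p,q)$ norms and extremals of $2\times2$ circulant matrices},
preprint (2026), arXiv:2612.29479.

\bibitem{Yule}
G.~U. Yule, \emph{On the methods of measuring association between two
attributes}, J. Roy. Statist. Soc. \textbf{75} (1912), 579--652.

\end{thebibliography}

\end{document}
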